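\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
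\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bend}{\operatorname{Bend}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\exEnd}{\hfill$\diamondsuit$}

\title{Geometric classification of valuated term preorders in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedenberg and Mincheva classified valuated term preorders over a rank one valued field by flags of cones up to local equivalence. We prove this classification for every value group and any number of variables, and we find a unique reduced flag in each class. In $n$ variables the Chan--Maclagan preorders are classified by flags of polyhedra with at most $n$ steps, even when the value group has infinite rank. We also classify the prime congruences containing the bend congruence of a tropical ideal over any totally ordered semifield. The key point there is that the minimal such primes are injective on coefficients. This gives finite tropical bases, a dimension formula and a Nullstellensatz in arbitrary rank, and it confirms a cancellativity statement that Friedenberg and Mincheva expected in rank one.
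\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a valued field with value group $\Gamma$. The Gr\"obner bases of Chan and Maclagan \cite{CM19} rank the terms of a polynomial over $\Bbbk$ by a rule that sees both the exponent and the valuation of the coefficient. The general form of such a rule is a \emph{valuated monomial preorder}: a translation-invariant total preorder on $\Gamma\times\Z^n$ that is compatible with the order of $\Gamma$. These preorders are also the prime congruences \cite{JM18} on the Laurent polynomial semiring over the semifield $S=\Gamma\cup\{-\infty\}$, and in this form they supply the points of the tropical adic spaces of \cite{FM22}.

For $\Gamma\subseteq\R$, Friedenberg and Mincheva \cite{FM23} proved that valuated monomial preorders correspond to flags of cones in $\R_{\geq0}\times\R^n$ up to $\Gamma$-local equivalence, and also to prime filters of polyhedral sets. In \cite{FM26} they extended this to primes containing a congruence with a finite tropical basis. Tanaka \cite{Tan26} gave a unique description of the primes by flags of oriented subspaces for $\Gamma=\R$ and $\Gamma=0$, and Mereta \cite{Mer26} realized the space of primes as the spectrum of a B\'ezout domain. These classifications all assume $\Gamma\subseteq\R$. But residue semifields of primes typically have higher rank, so higher rank coefficients appear as soon as one studies the fibers of a morphism.

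The goal of this paper is to remove the hypothesis on $\Gamma$, and to make local equivalence explicit. Let $\Gamma$ be any totally ordered abelian group and let $I$ be its set of archimedean classes. We fix an embedding of $\Gamma$ in the Hahn group $H=\R((I))$. We allow any abelian group $M$ of exponents, put $N_\R=\Hom(M,\R)$, and fix a well-ordered basis of $M\otimes\Q$.

\begin{thma}[Theorems \ref{thm:reduced} and \ref{thm:cones}]\label{A}
For every $\Gamma$ and $M$, there is an explicit bijection between valuated monomial preorders on $\Bbbk[M]$ and $\Gamma$-local equivalence classes of flags of cones in $\R_{\geq0}^{(I)}\times N_\R$. Each class contains exactly one flag spanned by the rows of a reduced matrix.
\end{thma}

Here $\R^{(I)}$ denotes the finitely supported vectors. For $0\neq\Gamma\subseteq\R$ and $M=\Z^n$, the first sentence is the main theorem of \cite{FM23}. The second extends Robbiano's normal form for monomial orders \cite{Rob85}; see Definition~\ref{def:reduced}.

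If $\Gamma$ has infinite rank, these flags can be infinite even in one variable. The next theorem replaces them by finite ones. We use faces in the sense of convex geometry in the real vector space $H^n$, so that, for example, the half-line $H_{\geq0}$ has a face $\Delta_{\geq0}$ for each convex subgroup $\Delta$. See Definitions~\ref{def:preorder} and~\ref{def:polyflag} for the terminology.

\begin{thma}[Theorem \ref{thm:polyhedra}]\label{B}
For every $\Gamma\neq0$, there is an explicit bijection between Chan--Maclagan preorders on $\Bbbk[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\Gamma$-local equivalence classes of flags of polyhedra $\calP_0\subsetneq\dots\subsetneq\calP_k$ in $H^n$, where $k\leq n$. The orders correspond to the classes that contain a flag with $k=n$.
\end{thma}

Flags that start at a point, as in rank one, never suffice when $\Gamma$ has rank at least two (Example~\ref{ex:scales}). The description by prime filters, which is modeled on \cite{PS95}, also holds in every rank (Theorem~\ref{thm:filters}).

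Versions of Hahn's theorem for extensions go back to \cite{Con53}, and our construction of the reduced matrix follows the familiar method of choosing complements to convex subgroups. The choice by pivots is what makes it unique. In one variable, Theorem~\ref{B} is essentially the classification of cuts in \cite{KN21}. Normal forms for tuples in ordered abelian groups appear in model theory; see \cite{Hos23}. For polyhedra over lexicographically ordered groups, see \cite{FR15,JS18}.

We next pass to quotients. Call a prime \emph{faithful} if it is injective on $S$. Let $\Bend(\fa)$ denote the bend congruence \cite{GG16} of a tropical ideal $\fa$ \cite{MR18}.

\begin{thma}[Theorems \ref{thm:modE} and \ref{thm:ideals}]\label{C}
Let $\Gamma$ be arbitrary and let $E$ be a congruence on $S[\Z^n]$.
\begin{enumerate}
\item If $E$ has a finite tropical basis $E_0$, then the primes containing $E$ correspond to the local equivalence classes of flags of cones contained in the variety $\wt V(E_0)$.
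\item If $E=\Bend(\fa)$ for a tropical ideal $\fa$, then $E$ has a finite tropical basis, and every prime containing $E$ contains a faithful prime containing $E$.
\end{enumerate}
\end{thma}

For $\Gamma\subseteq\R$, part (1) is the main theorem of \cite{FM26}, and finite tropical bases of tropical ideals are due to Maclagan and Rinc\'on \cite{MR18}. Their argument with Hilbert functions adapts to faithful primes. In general there is a further family of primes for each convex subgroup of $\Gamma$, and one finite basis has to serve for all of them. The last assertion of (2) is what achieves this. It also has the following consequences.

\begin{thma}[Corollaries \ref{coro:dim} and \ref{coro:null}]\label{D}
Let $\Gamma\neq0$.
\begin{enumerate}
\item If $\fa\subseteq S[\Z^n]$ is a tropical ideal containing no monomial, then its variety $V(\fa)\subseteq H^n$ is a nonempty $\Gamma$-rational polyhedral set, and
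$$\dim S[\Z^n]/\Bend(\fa)=\rk\Gamma+\dim V(\fa).$$
\item If $\calM$ is a toric monoid and $\fa\subseteq S[\calM]$ is a tropical ideal, then $\sqrt{\Bend(\fa)}$ consists of the pairs of polynomials that agree on $V(\fa)$.
\end{enumerate}
\end{thma}

For $\Gamma=\R$, the formula in (1) is due to Jo\'o and Mincheva \cite{JM25}. For $\Gamma\subseteq\R$, part (2) implies that $S[\calM]/\sqrt{\Bend(\fa)}$ is cancellative whenever $V(\fa)$ is the closure of its intersection with the tropical torus. This is proved in \cite{FM26} for tropicalizations of ideals, and is suspected there for all tropical ideals \cite[Section 1.1]{FM26}.

By Lemma~\ref{lem:base}, Theorem~\ref{A} describes the prime congruences on $R[\calM]$ for every idempotent semiring $R$ and every commutative monoid $\calM$, in terms of those on $R$. We do not treat the non-cancellative preorders that exist when $\calM$ is not a group; for these, without coefficients, see \cite{DMS26}.

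\section{Preliminaries}

Semirings are commutative and additively idempotent, and are ordered by $a\leq b\iff a+b=b$. A proper congruence $P$ is \emph{prime} if the quotient is totally ordered and cancellative. We write $\kappa(P)$ for the semifield of fractions of the quotient, and $\leq_P$, $\equiv_P$ for the induced relations. The \emph{radical} $\sqrt E$ of a congruence is the intersection of the primes containing it. The \emph{dimension} of a semiring is the supremum of the lengths of its chains of primes.

Throughout, $\Gamma$ is a totally ordered abelian group, possibly zero, and $S=\{t^\gamma:\gamma\in\Gamma\}\cup\{0\}$ is the corresponding semifield, with $t^\gamma+t^{\gamma'}=t^{\max(\gamma,\gamma')}$ and $t^{-\infty}=0$. Let $M$ be an abelian group and put $G=\Gamma\times M$. We identify the term $t^\gamma\chi^u$ of $S[M]$ with $(\gamma,u)\in G$, and regard $\Gamma$ and $M$ as subgroups of $G$. A subscript $\Q$ or $\R$ on these groups denotes extension of scalars.

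\begin{defi}\label{def:preorder}
A \emph{valuated monomial preorder}, or simply a \emph{preorder}, is a translation-invariant total preorder $\preceq$ on $G$ such that $\gamma\preceq0$ for all $\gamma\leq0$ in $\Gamma$. We write $\equiv$ for the associated equivalence. The \emph{sign} of $g\in G$ is negative, zero or positive according as $g\prec0$, $g\equiv0$ or $g\succ0$. The preorder is
\begin{itemize}
\item \emph{faithful} if $\gamma\prec0$ for all $\gamma<0$ in $\Gamma$;
\item \emph{Chan--Maclagan} if it is faithful and for every $g\in G$ there is $\gamma\in\Gamma$ with $\gamma\prec g$;
\item an \emph{order} if $g\equiv0$ only for $g=0$.
\end{itemize}
\end{defi}

A preorder extends uniquely to $G_\Q$. In general $K=\{\gamma\in\Gamma:\gamma\equiv0\}$ is a convex subgroup, and $\preceq$ comes from a faithful preorder over $\Gamma/K$.

We identify preorders with primes on $S[M]$, as in \cite{FM22}. Terms are units, so a prime restricts to a preorder on them. Conversely, a preorder gives a homomorphism from $S[M]$ onto the totally ordered semifield of $G/{\equiv}$, sending a polynomial to the class of a largest term. These constructions are inverse to each other. We have $P'\subseteq P$ exactly when $g\prec0$ implies $g\prec'0$. The primes containing $P$ correspond to the convex subgroups of $G/{\equiv}$.

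\begin{lemma}\label{lem:base}
Let $R$ be a semiring and $\calM$ a commutative monoid. The primes on $R[\calM]$ correspond bijectively to the triples $(\fp,F,P')$, where $\fp$ is a prime on $R$, $F$ is a face of $\calM$ (a submonoid whose complement is an ideal), and $P'$ is a faithful prime on $\kappa(\fp)[F^{\gp}]$.
\end{lemma}
\begin{proof}
Given $P$, let $\fp$ be its restriction to $R$ and let $F=\{u:\chi^u\not\equiv_P0\}$. The map $R[\calM]\to\kappa(P)$ factors through the map $R[\calM]\to\kappa(\fp)[F^{\gp}]$ that kills the monomials outside $F$. The kernel $P'$ of $\kappa(\fp)[F^{\gp}]\to\kappa(P)$ is a faithful prime. Conversely, a triple gives a prime by pullback. It determines $\fp$ and $F$ as above, and it determines $P'$ because every term of $\kappa(\fp)[F^{\gp}]$ is a ratio of images of terms.
\end{proof}

We topologize the set of preorders as a subset of $\{-,0,+\}^G$. It is closed, hence compact, and so is the subset of orders; compare \cite{Sik04}. For polynomials $f,f'$, the primes containing $(f,f')$ form an open and closed set.

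We say that a homomorphism $\varphi$ from $G$ to a totally ordered abelian group \emph{realizes} $\preceq$ on $\calG\subseteq G$ if $\varphi(g)$ has the sign of $g$ for every $g\in\calG$. If $A\supseteq\Gamma$ is a totally ordered abelian group, we put $N_A=\Hom(M,A)$. For $x\in N_A$ and $g=(\gamma,u)$ we write $g(x)=\gamma+\ang{x,u}$. In this way each point of $N_A$ defines a faithful preorder.

\begin{lemma}\label{lem:realize}
Let $M=\Z^n$ and let $A\supseteq\Gamma$ be nonzero and divisible. On any finite subset of $G$, a faithful preorder is realized by a point of $N_A$.
\end{lemma}
\begin{proof}
We have to solve a finite system of linear equations and inequalities with constants in $\Gamma$. It has a tautological solution in $G/{\equiv}$, which is an ordered extension of $\Gamma$. The theory of nonzero divisible ordered abelian groups eliminates quantifiers \cite[Section 3.1]{Mar02}, so the system has a solution in $A$.
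\end{proof}

\begin{lemma}\label{lem:lgroup}
Let $E$ be a congruence on $S[M]$ that is contained in some prime, and let $q\in S[M]$. If $1\leq_Pq$ for all primes $P\supseteq E$, then $f\leq fq$ in $S[M]/E$ for some nonzero $f\in S[M]$.
\end{lemma}
\begin{proof}
No nonzero polynomial is congruent to $0$ modulo a prime. So inverting all nonzero elements of $S[M]/E$ gives a semifield, whose units form a lattice-ordered abelian group. Such a group embeds, as a lattice-ordered group, in a product of totally ordered groups \cite[Chapter V]{Fuc63}. Each factor gives a prime containing $E$. Hence $1\leq q$ in the semifield, which is the assertion.
\end{proof}

We recall the theorems of H\"older and Hahn \cite[Chapter IV]{Fuc63}. Fix a preorder. Two elements of $G_\Q$ with nonzero sign have the same \emph{archimedean class} if the absolute value of each is bounded by a multiple of that of the other. We order the classes so that the larger elements come first. For a class $j$, let $G^j$ be the subspace of elements that have sign zero or class $\geq j$. By H\"older's theorem there is a linear map $\lambda_j:G^j\to\R$, unique up to a positive factor, that gives the sign of the elements of class $j$ and vanishes on the rest of $G^j$. We call it a \emph{H\"older functional}.

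Let $I$ be the ordered set of archimedean classes of $\Gamma$, and put $\rk\Gamma=|I|\in\N\cup\{\infty\}$. Let $H=\R((I))$ be the space of real families $(a_i)_{i\in I}$ with well-ordered support, ordered by the sign of the first nonzero entry. By Hahn's theorem we can fix an order embedding $\Gamma\subseteq H$ such that an element of class $i$ has its first nonzero entry at $i$. In particular $\Gamma$ is cofinal in $H$. If $0\neq\Gamma\subseteq\R$, we use the inclusion in $H=\R$.

\section{Results}

Put $W=\R^{(I)}\times N_\R$ and $W^+=\R^{(I)}_{\geq0}\times N_\R$, and let $(\delta_i)_{i\in I}$ be the standard basis of $\R^{(I)}$. We pair $W$ with $G_\Q$ by
$$\ang{(r,\xi),(\gamma,u)}=\sum_{i\in I}r_i\gamma_i+\ang{\xi,u}.$$

\subsection{Reduced matrices.}

\begin{defi}
A \emph{matrix} is a family $(w_j)_{j\in J}$ of \emph{rows} in $W$, indexed by a totally ordered set, with the following property. For each $g\in G$, the family $(\ang{w_j,g})_{j\in J}$ is zero or has a first nonzero member, and that member is positive if $g$ is a positive element of $\Gamma$. Its index is the \emph{leading row} of $g$.
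\end{defi}

A matrix defines a preorder: the sign of $g$ is the sign of this first member, or zero if there is none. Put
$$G_j=\{g\in G_\Q:\ang{w_i,g}=0\text{ for all }i<j\},$$
and call row $j$ \emph{essential} if $w_j$ does not vanish on $G_j$.

\begin{lemma}\label{lem:essential}
Taking leading rows identifies the ordered set of archimedean classes with the ordered set of essential rows. For an essential row $j$, we have $G_j=G^j$, and $w_j|_{G_j}$ is a H\"older functional.
\end{lemma}
\begin{proof}
If the leading row of $g$ precedes that of $g'$, then $m|g'|\prec|g|$ for all $m\in\N$. If the leading rows are equal, then $g$ and $g'$ have the same class because $\R$ is archimedean. All the assertions follow.
\end{proof}

Let $(e_\alpha)$ be the fixed well-ordered basis of $M_\Q$, and let $L_\alpha$ be the span of $\Gamma_\Q$ and the $e_\beta$ with $\beta<\alpha$. Call $\alpha$ a \emph{pivot} of a subspace $T\subseteq G_\Q$ if $T$ meets $e_\alpha+L_\alpha$. Then
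\begin{equation}\label{eq:split}
G_\Q=(\Gamma_\Q+T)\oplus\operatorname{span}\{e_\alpha:\alpha\text{ is not a pivot of }T\}.
\end{equation}
Indeed, the right side contains every $e_\alpha$ by transfinite induction. The sum is direct because the last basis vector occurring in an element of $\Gamma_\Q+T$ is indexed by a pivot.

\begin{defi}\label{def:reduced}
A matrix is \emph{reduced} if it satisfies the following conditions.
\begin{enumerate}
\item[(R1)] The set $J$ contains an initial segment $I'$ of $I$ as an ordered subset. We have $w_j=(\delta_j,\xi_j)$ for $j\in I'$, and $w_j=(0,\xi_j)$ for the remaining rows, which we call \emph{new}.
\item[(R2)] The entry $\ang{\xi_j,e_\alpha}$ is zero unless $\alpha$ is a pivot of $G_j$.
\item[(R3)] In each new row $\xi_j\neq0$, and the first nonzero entry $\ang{\xi_j,e_\alpha}$ is $\pm1$.
\end{enumerate}
\end{defi}

We identify matrices that differ by an order isomorphism of their index sets.

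\begin{thm}\label{thm:reduced}
Every preorder is defined by exactly one reduced matrix. Its rows are essential and linearly independent, and for each $g\in G$ the support $\{j:\ang{w_j,g}\neq0\}$ is well-ordered. The preorder is faithful if and only if $I'=I$.
\end{thm}
\begin{proof}
\emph{Existence.} Let $J$ be the set of archimedean classes of $\preceq$ and let $K=\{\gamma\in\Gamma:\gamma\equiv0\}$. The classes in $\Gamma$ of the elements of $\Gamma\setminus K$ form an initial segment $I'$ of $I$, and $I'=I$ exactly when $K=0$. Since $\Gamma/K\to G/{\equiv}$ is an order embedding, $I'$ is an ordered subset of $J$.

Fix $j\in J$ and a H\"older functional $\lambda_j$. If $j\in I'$, then $\lambda_j$ and $\gamma\mapsto\gamma_j$ take the same signs on $\Gamma_\Q\cap G^j$. So they are proportional there, and we scale $\lambda_j$ to make them equal. If $j\notin I'$, then $\lambda_j$ vanishes on $\Gamma_\Q\cap G^j$. By \eqref{eq:split} with $T=G^j$, there is a unique linear map $G_\Q\to\R$ that
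\begin{itemize}
\item extends $\lambda_j$,
\item restricts on $\Gamma$ to $\gamma\mapsto\gamma_j$ if $j\in I'$, and to zero otherwise, and
\item kills $e_\alpha$ whenever $\alpha$ is not a pivot of $G^j$.
\end{itemize}
It is given by a row $w_j$ of the shape in (R1). If $j\notin I'$, we rescale it by a positive number to obtain (R3).

An element of sign zero is killed by every row. An element of class $j$ is killed by the rows before $j$, and $w_j$ gives its sign. So $(w_j)$ is a matrix defining $\preceq$, and $G_j=G^j$. Hence (R2) holds.

\emph{Supports.} The elements with well-ordered support form a subspace containing $\Gamma_\Q$. Suppose by induction that it contains $L_\alpha$, and let $j$ be in the support of $e_\alpha$. By (R2) there is $g\in L_\alpha$ with $e_\alpha+g\in G_j$. So the supports of $e_\alpha$ and $g$ agree before $j$, and this part of the support of $e_\alpha$ is well-ordered. As $j$ was arbitrary, the whole support is well-ordered.

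\emph{Uniqueness.} Take any reduced matrix defining $\preceq$. A row $j\in I'$ is the leading row of the elements of $\Gamma$ of class $j$. If $j$ is new, let $\alpha$ index its first nonzero entry. By (R2) there is $g\in G_j\cap(e_\alpha+L_\alpha)$, and then $\ang{w_j,g}=\pm1$. So all rows are essential. In particular they are linearly independent, as one sees by pairing a relation with an element of $G_j$, where $j$ is the last row involved.

By Lemma~\ref{lem:essential}, $J$ is the set of classes, $G_j=G^j$, and $w_j|_{G_j}$ is determined up to a positive factor. The new rows are the classes that contain no element of $\Gamma$, so $w_j|_\Gamma$ is determined as well. If $j\in I'$, this fixes the factor, and then $w_j$ is determined by (R2) and \eqref{eq:split}. If $j$ is new, (R2) and \eqref{eq:split} determine $w_j$ up to a positive factor, which is fixed by (R3).
\end{proof}

\begin{remark}\label{rem:algorithm}
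By Lemma~\ref{lem:essential}, the proof reduces any given matrix by linear algebra. One deletes the inessential rows and replaces each remaining $w_j$ by the normalized extension of $w_j|_{G_j}$ constructed above.
\end{remark}

\begin{example}
Let $\Gamma=\Q$ and $M=\Z^2$. It is observed in \cite{FM23} that
$$\begin{pmatrix}1&\sqrt2&0\\0&1&\sqrt3\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&\sqrt2&0\\0&0&1\end{pmatrix}$$
define the same preorder, although downward row operations do not relate them. For the second row of either matrix $G_j=\Q e_2$, whose only pivot is $2$. So the second matrix is the reduced form of the first.\exEnd
\end{example}

\subsection{Flags of cones.}

\begin{defi}
A \emph{flag of cones} is an increasing family $\calC_\bullet=(\calC_j)_{j\in J}$ of convex cones in $W^+$, indexed by a totally ordered set, that satisfies the two conditions below. We write $\calC_{<j}=\{0\}\cup\bigcup_{i<j}\calC_i$.
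\begin{enumerate}
\item[(F1)] $\calC_{<j}$ is a facet of $\calC_j$. That is, it spans a hyperplane in the span of $\calC_j$, and $\calC_j\setminus\calC_{<j}$ lies strictly on one side of this hyperplane.
\item[(F2)] If $g\in G$ does not vanish on all the cones, there is a first cone $\calC_{j(g)}$ on which it does not vanish. If $g$ is a positive element of $\Gamma$, it is nonnegative on that cone.
\end{enumerate}
A \emph{$\Gamma$-admissible cone} is a set $\{w\in W^+:\ang{w,g_l}\leq0\text{ for }1\leq l\leq m\}$ with $g_l\in G$. It is a \emph{neighborhood} of $\calC_\bullet$ if it meets $\calC_j\setminus\calC_{<j}$ for every $j$. Flags with the same neighborhoods are \emph{$\Gamma$-locally equivalent}.
\end{defi}

For $0\neq\Gamma\subseteq\R$ and $M=\Z^n$, condition (F2) is automatic, and for polyhedral cones these are the notions of \cite{FM23}. We allow the empty flag, which will give the trivial preorder. The \emph{support} of a flag is $\{0\}\cup\bigcup_j\calC_j$, and a flag is \emph{contained} in a set if its support is.

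By (F1), $g$ has constant nonzero sign on $\calC_{j(g)}\setminus\calC_{<j(g)}$. So any choice of points $w_j\in\calC_j\setminus\calC_{<j}$ is a matrix with linearly independent rows, and its preorder does not depend on the choice. We call this the preorder \emph{defined by} $\calC_\bullet$. Conversely, a matrix with linearly independent rows in $W^+$ \emph{spans} the simplicial flag $\calC_j=\sum_{i\leq j}\R_{\geq0}w_i$, which defines the same preorder as the matrix.

\begin{lemma}\label{lem:conepoint}
Let $\calG\subseteq G$ be finite and let $j\in J$. There is $w\in\calC_j\setminus\calC_{<j}$ such that, for $g\in\calG$, the number $\ang{w,g}$ has the sign of $g$ if $j(g)$ exists and is at most $j$, and is zero otherwise. In particular, some point of the support realizes the preorder on $\calG$.
\end{lemma}
\begin{proof}
Let $j_1<\dots<j_m=j$ list $j$ and the indices $j(g)\leq j$ with $g\in\calG$. Take $w=\sum_l\epsilon^lw_{j_l}$ with $\epsilon>0$ small. For the last claim, take $j$ to be the largest $j(g)$, or take $w=0$ if there is none.
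\end{proof}

\begin{thm}\label{thm:cones}
The admissible cone given by $g_1,\dots,g_m$ is a neighborhood of $\calC_\bullet$ if and only if all $g_l\preceq0$ in the preorder defined by $\calC_\bullet$. Sending a flag to its preorder is a bijection from local equivalence classes of flags of cones to valuated monomial preorders. Each class contains exactly one flag spanned by a reduced matrix.
\end{thm}
\begin{proof}
If $g_l\succ0$, the cone misses $\calC_{j(g_l)}\setminus\calC_{<j(g_l)}$. If all $g_l\preceq0$, it meets every $\calC_j\setminus\calC_{<j}$ by Lemma~\ref{lem:conepoint}. So the neighborhoods and the preorder determine each other. The rest follows from Theorem~\ref{thm:reduced}.
\end{proof}

Since reduced flags are simplicial, the theorem remains true if one admits only polyhedral cones when $W$ is finite-dimensional. By Remark~\ref{rem:algorithm}, local equivalence can be tested by comparing reduced matrices.

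\subsection{Flags of polyhedra.}

From now on $M=\Z^n$. Let $H^+=\R\times H$, ordered lexicographically, and let $A$ be either $H^+$ or, if $\Gamma\neq0$, the subgroup $H$. Then $A$ is a nonzero ordered real vector space, its convex subgroups are subspaces, and $N_A=A^n$.

An \emph{affine function} on $N_A$ is a function $\ell(x)=b+\ang{x,u}$ with $b\in A$ and $u\in M_\R$. A \emph{polyhedron} is a finite intersection of sets $\{\ell\leq0\}$. It is \emph{$\Gamma$-rational} if the functions $\ell$ can be taken from $G$.

\begin{defi}\label{def:polyflag}
A \emph{frame} consists of a point $h\in N_A$, linearly independent vectors $v_1,\dots,v_k\in N_\R$, and proper convex subgroups $\Delta_1\supseteq\dots\supseteq\Delta_k$ of $A$. It gives a chain of faces of an orthant,
$$O_j=\Big\{h+\sum_{i=1}^ks_iv_i\;:\;s_i\in A_{\geq0}\text{ for all }i,\ \ s_i\in\Delta_i\text{ for }i>j\Big\}\qquad(0\leq j\leq k).$$
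Put $O_{-1}=\emptyset$. A \emph{flag of polyhedra} is a chain $\calP_j=\calP\cap O_j$, where $\calP\subseteq O_k$ is a polyhedron that meets $O_j\setminus O_{j-1}$ for $0\leq j\leq k$. It is \emph{complete} if $k=n$. A \emph{neighborhood} of $\calP_\bullet$ is a $\Gamma$-rational polyhedron that meets every $\calP_j\setminus\calP_{j-1}$. Flags with the same neighborhoods are \emph{$\Gamma$-locally equivalent}.
\end{defi}

For $A=\R$ all $\Delta_i$ are zero, and we get exactly the flags of faces with $\dim\calP_j=j$ used in \cite{FM23}. Indeed, given such a flag, take as coordinate $s_j$ an affine function that is nonnegative on $\calP_k$ and cuts out the face $\calP_{j-1}$.

Fix a frame. For an affine function $\ell$, write
$$\ell\Big(h+\sum s_iv_i\Big)=c+\sum a_is_i,\qquad c\in A,\ a_i\in\R.$$
If some $a_i$ is nonzero, the first such $i$ is the \emph{index} of $\ell$. The \emph{generic sign} of $\ell$ is the sign of $a_i$ if $\ell$ has index $i$ and $c\in\Delta_i$. In all other cases it is the sign of $c$.

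\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item Given finitely many affine functions and $0\leq j\leq k$, there is a point of $O_j\setminus O_{j-1}$ at which each function vanishes or has its generic sign. For $j=k$ we can arrange that each has its generic sign.
\item A polyhedron $\{\ell_1\leq0,\dots,\ell_m\leq0\}$ meets every $O_j\setminus O_{j-1}$ if and only if no $\ell_l$ has positive generic sign.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Functions with no index are constant on $O_k$, so we ignore them. Choose a real number $\theta\geq1$, elements $b_i^-\geq0$ in $\Delta_i$, and elements $b_i^+>\Delta_i$, such that each given function of index $i$ satisfies
$$\sum_{l>i}|a_l|\leq\tfrac12\theta|a_i|,\qquad 4|c|\leq|a_i|b_i^-\ \text{ if }c\in\Delta_i,\qquad 2|a_i|b_i^+\leq|c|\ \text{ if }c\notin\Delta_i.$$
Put $s_{k+1}=0$. For $i=k,\dots,j+1$ in turn, put $s_i=\max(b_i^-,\theta s_{i+1})$, which lies in $\Delta_i$. If $j\geq1$, put $s_1=b_1^+$, and put $s_i=\min(b_i^+,s_{i-1}/\theta)$ for $i=2,\dots,j$. Since the $\Delta_i$ decrease, $s_i>\Delta_i$ for $i\leq j$. So $h+\sum s_iv_i\in O_j\setminus O_{j-1}$, and for all $i$ we have
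$$b_i^-\leq s_i\leq b_i^+\qquad\text{and}\qquad s_i\geq\theta s_{i+1}.$$

Let $\ell$ have index $i$. Then $|\sum_{l>i}a_ls_l|\leq\frac12|a_i|s_i$. If $c\notin\Delta_i$, the value of $\ell$ differs from $c$ by at most $\frac34|c|$, so it has the sign of $c$. If $c\in\Delta_i$, the value differs from $a_is_i$ by at most $\frac34|a_i|s_i$. So it has the sign of $a_i$ if $s_i>0$, and it vanishes if $s_i=0$. For $j=k$, all $s_i$ are positive.

(2) Sufficiency follows from (1). Conversely, let $\ell$ have positive generic sign. If $\ell$ has no index, it is positive on $O_k$. Otherwise let $i$ be its index, and compute modulo $\Delta_i$. If $c>\Delta_i$, then $\ell$ is positive on $O_0$. If $c\in\Delta_i$ and $a_i>0$, then $\ell$ is positive on $O_i\setminus O_{i-1}$.
\end{proof}

By Lemma~\ref{lem:generic}(1), the generic signs of finitely many elements of $G$ are their signs at a point of $N_A$. So the generic signs form a faithful preorder. We call it the preorder \emph{defined by} any flag with the given frame.

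\begin{thm}\label{thm:polyhedra}
The polyhedron $\{g_1\leq0,\dots,g_m\leq0\}$, with $g_l\in G$, is a neighborhood of $\calP_\bullet$ if and only if all $g_l\preceq0$ in the preorder defined by $\calP_\bullet$. Sending a flag to its preorder is a bijection from local equivalence classes of flags of polyhedra in $N_A$ to
\begin{enumerate}
\item the faithful preorders, if $A=H^+$;
\item the Chan--Maclagan preorders, if $A=H\neq0$.
\end{enumerate}
In both cases, the orders correspond to the classes that contain a complete flag.
\end{thm}
\begin{proof}
A polyhedron $\calQ$ meets every $\calP_j\setminus\calP_{j-1}$ exactly when $\calQ\cap\calP$ meets every $O_j\setminus O_{j-1}$. By Lemma~\ref{lem:generic}(2), the functions defining $\calP$ have nonpositive generic signs, and a second application gives the first assertion. So the preorder depends only on the chain $\calP_\bullet$, and the map on classes is well defined and injective.

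Let $\preceq$ be faithful, with reduced matrix $(w_j)$. Its new rows are linearly independent, so there are $k\leq n$ of them, say $j_1<\dots<j_k$. Put
$$\ang{h,u}=(\ang{\xi_i,u})_{i\in I},\qquad v_l=\xi_{j_l},\qquad\Delta_l=\{a\in H:a_i=0\text{ for all }i\in I\text{ with }i<j_l\}.$$
Supports are well-ordered, so $h\in N_H$, and this is a frame in $N_{H^+}$. For $g\in G$, the coordinates of $c=g(h)$ are the numbers $\ang{w_i,g}$ with $i\in I$, and $a_l=\ang{w_{j_l},g}$. If $g$ has index $l$, then $c\notin\Delta_l$ exactly when the leading row of $g$ precedes $j_l$. Hence the generic sign of $g$ is its sign for $\preceq$, and the flag $O_\bullet$ defines $\preceq$. This proves (1).

Suppose $\preceq$ is also Chan--Maclagan. Take $g\prec0$ of class $j_l$ and $\gamma\in\Gamma$ with $\gamma\prec g$. The class of $\gamma$ precedes $j_l$, so $\gamma\notin\Delta_l$. Thus each $\Delta_l$ is proper in $H$, and we have a frame in $N_H$. Conversely, take any frame in $N_H$ and any $g\in G$. Since $\Gamma$ is cofinal in $H$, there is $\gamma\in\Gamma$ such that $g(h)-\gamma$ is positive and lies in no $\Delta_l$. Then $\gamma\prec g$. This proves (2).

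If $k=n$, every $(\gamma,u)$ with $u\neq0$ has an index, and so has nonzero generic sign. Hence the preorder is an order. Conversely, if a frame defines an order, extend $v_1,\dots,v_k$ to a basis and put $\Delta_l=0$ for $l>k$. A nonzero $g$ that had no index has $c\neq0$, so no generic sign changes.
\end{proof}

\begin{example}\label{ex:scales}
Let $n=1$, and suppose that $i\in I$ is not the last class. Take the reduced matrix with rows $(\delta_l,0)$ for $l\in I$ and one new row $(0,1)$ directly after $i$. Its preorder is Chan--Maclagan. Its flag is $\Delta_{\geq0}\subsetneq H_{\geq0}$, where $\Delta\neq0$ consists of the elements whose entries vanish up to and including $i$.

No flag in $N_H$ whose first member is a point $h$ defines this preorder. For then $h$ would lie in every neighborhood. We would have $h\geq\gamma$ for all $\gamma\in\Gamma\cap\Delta$, and $mh\leq\gamma$ for all $m\in\N$ and all positive $\gamma\in\Gamma\setminus\Delta$. So $h$ would be positive and not in the archimedean class of any element of $\Gamma$, which is impossible in $H$.\exEnd
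\end{example}

\subsection{Flags and prime filters.}

Finite unions of $\Gamma$-admissible cones are called \emph{$\Gamma$-admissible fan support sets}, and finite unions of $\Gamma$-rational polyhedra are called \emph{$\Gamma$-rational polyhedral sets}. Each family, with the empty set included, is a distributive lattice. A \emph{prime filter} on such a lattice is a nonempty proper subfamily that is closed upward and under intersection, and that contains $U$ or $U'$ whenever it contains $U\cup U'$. The bijections below are formal consequences of the realization lemmas.

\begin{thm}\label{thm:filters}
Associate to a prime filter $\calF$ the relation given by $g\preceq0\iff\{g\leq0\}\in\calF$. This gives bijections
\begin{enumerate}
\item from the prime filters of $\Gamma$-admissible fan support sets that contain $\{\gamma\leq0\}$ for all $\gamma\leq0$ in $\Gamma$, to all preorders;
\item from the prime filters of $\Gamma$-rational polyhedral sets in $N_A$ to the faithful preorders.
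\end{enumerate}
For $A=H$, the preorder in (2) is Chan--Maclagan if and only if $\calF$ contains a bounded set. In (1), and in (2) for preorders defined by a flag in $N_A$, a set $U$ of the lattice belongs to $\calF$ if and only if $\preceq$ is defined by a flag contained in $U$.
\end{thm}
\begin{proof}
Let $\Omega$ be $W^+$ or $N_A$, and write $\Omega_g=\{g\leq0\}$. We have $\Omega_g\cup\Omega_{-g}=\Omega$ and $\Omega_g\cap\Omega_{g'}\subseteq\Omega_{g+g'}$. So a prime filter gives a translation-invariant total preorder on $G$. This determines the filter, because the $\Omega_g$ generate the lattice. In case (1) it is a valuated preorder by hypothesis. In case (2) it is faithful, because for $\gamma\in\Gamma$ the set $\Omega_\gamma$ is $\Omega$ if $\gamma\leq0$ and is empty otherwise.

Conversely, let $\preceq$ be a preorder, faithful in case (2). Declare that $U=\bigcup_a\bigcap_l\Omega_{g_{a,l}}$ belongs to $\calF$ if, for some $a$, all $g_{a,l}\preceq0$. Given finitely many such expressions, Lemma~\ref{lem:conepoint} or Lemma~\ref{lem:realize} provides a point of $\Omega$ realizing $\preceq$ on all the $g_{a,l}$. For these sets, belonging to $\calF$ is the same as containing that point. Hence $\calF$ is well defined and is a prime filter, and it gives back $\preceq$.

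For $A=H$, the filter contains a bounded set exactly when it contains a box $[-\gamma,\gamma]^n$ with $\gamma\in\Gamma$. This says that $-\gamma\preceq e_i\preceq\gamma$ for the standard basis vectors of $M$, which is equivalent to the Chan--Maclagan condition.

Finally, take a flag defining $\preceq$. If $U\in\calF$, then $U$ contains a neighborhood $D$ of the flag. In case (1), choose $w_j\in D\cap(\calC_j\setminus\calC_{<j})$ and take the flag they span. In case (2), replace $\calP$ by $\calP\cap D$. Either way we get a flag in $U$ that defines $\preceq$. Conversely, suppose the flag is contained in $U$. Some point of it realizes $\preceq$ on the $g_{a,l}$. This follows from Lemma~\ref{lem:conepoint} in case (1), and in case (2) from Lemma~\ref{lem:generic}(1) applied to the $g_{a,l}$ and the functions defining $\calP$. That point lies in $U$, so $U\in\calF$.
\end{proof}

\subsection{Primes modulo a congruence.}

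For $f\in S[M]$, $w\in W^+$ and $x\in N_A$, let $\wt f(w)$ and $f(x)$ be the maxima of $\ang{w,g}$ and $g(x)$ over the terms $g$ of $f$. Both are $-\infty$ if $f=0$. For a set $E$ of pairs of polynomials, put
$$\wt V(E)=\{w:\wt f(w)=\wt f'(w)\text{ for all }(f,f')\in E\},\quad V(E)=\{x:f(x)=f'(x)\text{ for all }(f,f')\in E\}.$$
A \emph{finite tropical basis} of a congruence $E$ is a finite subset $E_0$ such that every prime containing $E_0$ contains $E$. In rank one this agrees with the definition in \cite{FM26}, by the main theorem of that paper. Points of $N_A$ define primes, so $V(E_0)=V(E)$.

\begin{thm}\label{thm:modE}
Let $E$ have a finite tropical basis $E_0$. A prime contains $E$ if and only if it is defined by a flag of cones contained in $\wt V(E_0)$. A prime defined by a flag of polyhedra in $N_A$ contains $E$ if and only if it is defined by such a flag contained in $V(E)$.

Conversely, suppose the primes containing a congruence $E$ are exactly those defined by flags in some $\Gamma$-admissible fan support set. Then $E$ has a finite tropical basis.
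\end{thm}
\begin{proof}
Let $\calG$ be the set of differences of terms that occur in $E_0$. The sets $\wt V(E_0)$ and $V(E_0)$ are finite unions of sets cut out by inequalities $g\leq0$ with $g\in\calG$. A point that realizes a prime $P$ on $\calG$ lies in the relevant one of these two sets exactly when $E_0\subseteq P$. So $E\subseteq P$ if and only if that set belongs to the filter of $P$, and Theorem~\ref{thm:filters} applies.

For the converse, Theorem~\ref{thm:filters} shows that the set of primes containing $E$ is open. Its complement is therefore compact, and it is covered by the open sets $\{P:(f,f')\notin P\}$ with $(f,f')\in E$. A finite subcover gives a tropical basis.
\end{proof}

In rank one, the equivalence between openness and the existence of a finite tropical basis appears in \cite{Mer26}.

\subsection{Tropical ideals.}

An ideal $\fa\subseteq S[\calM]$ is \emph{tropical} if it satisfies the elimination axiom of \cite{MR18}. That is, whenever $f,f'\in\fa$ and $f_u=f'_u\neq0$, there is $f''\in\fa$ with $f''_u=0$ and $f''_v\leq f_v+f'_v$ for all $v$, with equality if $f_v\neq f'_v$. The congruence $\Bend(\fa)$ is generated by the pairs $(f,f_{\hat u})$, where $f\in\fa$ and $f_{\hat u}$ is $f$ with its term of exponent $u$ deleted. We put $V(\fa)=V(\Bend(\fa))$.

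Fix a tropical ideal $\fa\subseteq S[M]$. Given a preorder, call $u$ a \emph{strict leading exponent} of $f$ if $f$ has a term of exponent $u$ that is strictly larger than all its other terms. A prime contains $\Bend(\fa)$ exactly when no element of $\fa$ has a strict leading exponent.

For a finite set $Y\subseteq M$, let $S^Y$ be the module of polynomials supported in $Y$, and put $\fa_Y=\fa\cap S^Y$. By the elimination axiom, $\fa_Y$ is the set of vectors of a valuated matroid. We use this in the following form, which holds over any totally ordered abelian group \cite{MT01}. There are an integer $r$ and a function $p$ from the $r$-element subsets of $Y$ to $\Gamma\cup\{-\infty\}$, not identically $-\infty$, with two properties. We set $p=-\infty$ on subsets of other sizes.
\begin{enumerate}
\item[(M1)] If $X,Z\subseteq Y$ with $|X|=r+1$ and $|Z|=r-1$, then $\max_{u\in X}\big(p(X\setminus u)+p(Z\cup u)\big)$ is $-\infty$ or is attained at least twice.
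\item[(M2)] The $S$-module $\fa_Y$ is generated by the polynomials $c_X=\sum_{u\in X}t^{p(X\setminus u)}\chi^u$ with $|X|=r+1$.
\end{enumerate}
A \emph{basis} of $Y$ is a subset $B$ with $p(B)\neq-\infty$. Put
$$\mu(B)=\Big(p(B),-\sum_{u\in B}u\Big)\in G,$$
and call $B$ \emph{optimal} for a preorder if $\mu(B)$ is maximal. The term of $c_X$ with exponent $u$ is $\mu(X\setminus u)+\sum_{v\in X}v$. In particular, if $B$ is optimal and $u\notin B$, then the term of $c_{B\cup u}$ with exponent $u$ is a largest term.

\begin{lemma}\label{lem:optimal}
An element $u\in Y$ is a strict leading exponent of some element of $\fa_Y$ if and only if it lies in no optimal basis. For an order, there is exactly one optimal basis.
\end{lemma}
\begin{proof}
Suppose $u$ lies in no optimal basis, and let $B$ be optimal. The other terms of $c_{B\cup u}$ correspond to bases containing $u$, so $u$ is its strict leading exponent.

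Conversely, let $u$ be a strict leading exponent of $f\in\fa_Y$. Write $f$ as in (M2) and take a summand that supplies the term of exponent $u$. This shows that $u$ is a strict leading exponent of some $c_X$. Suppose $u$ lies in an optimal basis $B$, and put $Z=B\setminus u$. By (M1) there is $v\in X\setminus u$ with $p(X\setminus v)+p(Z\cup v)\geq p(X\setminus u)+p(B)$. Hence
$$\mu(X\setminus v)+\mu(Z\cup v)\succeq\mu(X\setminus u)+\mu(B),$$
because the two sides have the same component in $M$. This contradicts $\mu(X\setminus v)\prec\mu(X\setminus u)$ and $\mu(Z\cup v)\preceq\mu(B)$.

For an order, let $B$ be optimal. Each $u\notin B$ is the strict leading exponent of $c_{B\cup u}$, so it lies in no optimal basis. Thus $B$ is the only one.
\end{proof}

The next proposition adapts the construction of the Gr\"obner complex in \cite{MR18}.

\begin{prop}\label{prop:finite}
There is a finite set $\calG\subseteq G$ such that whether a faithful prime contains $\Bend(\fa)$ depends only on its signs on $\calG$.
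\end{prop}
\begin{proof}
Let $Y_d=\{u\in\N^n:|u|\leq d\}$, where $|u|=\sum u_i$. Every element of $\fa$ is a monomial times an element of some $\fa_{Y_d}$. By Lemma~\ref{lem:optimal}, it suffices to find $\calG$ whose signs determine the optimal bases of all the $Y_d$.

We begin with orders. For an order $\preceq$, put
$$\init(\preceq)=\{(d-|u|,u):d\geq0,\ u\text{ is the strict leading exponent of an element of }\fa_{Y_d}\}.$$
This is a monoid ideal in $\N^{n+1}$. By Lemma~\ref{lem:optimal}, its complement in degree $d$ is the optimal basis of $Y_d$, whose size does not depend on $\preceq$. By Dickson's lemma $\init(\preceq)$ has finitely many generators, which are witnessed by finitely many polynomials. If these polynomials have the same leading exponents for an order $\preceq'$, then $\init(\preceq)\subseteq\init(\preceq')$, and counting in each degree gives equality. So $\init$ is locally constant on the compact space of orders. It therefore depends only on the signs on some finite set $\calG$.

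Now let $\preceq$ and $\preceq'$ be faithful preorders with the same signs on $\calG$, and fix $d$. Let $\pi:G\to M$ be the projection. Given a group order $\sigma$ on $M$, break the ties of $\preceq$ and of $\preceq'$ by applying $\pi$ and comparing with $\sigma$. By faithfulness this gives two orders on $G$, and they have the same signs on $\calG$. So they have the same optimal basis $B_\sigma$ of $Y_d$, which is optimal for both $\preceq$ and $\preceq'$.

The point $\pi\mu(B_\sigma)$ is the $\sigma$-largest of the points $\pi\mu(B)$ with $B$ optimal for $\preceq$. Every vertex of the convex hull of these points arises in this way. So, if $B$ is optimal for $\preceq$, there are $m\geq1$ and orders $\sigma_1,\dots,\sigma_m$ such that
$$m\,\mu(B)-\sum_{l=1}^m\mu(B_{\sigma_l})\in\Gamma.$$
This element has sign zero for the faithful preorder $\preceq$, so it is zero. Since all the $B_{\sigma_l}$ are optimal for $\preceq'$, so is $B$. By symmetry, the two preorders have the same optimal bases.
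\end{proof}

The last step of this proof fails without faithfulness. We reach the remaining primes through the following going-down property. Its proof uses the tropical counterpart $\rho$ of reduction to standard monomials; compare the local tropical linear spaces of \cite{Rin13}.

\begin{prop}\label{prop:down}
Every prime $P\supseteq\Bend(\fa)$ contains a faithful prime $P'\supseteq\Bend(\fa)$.
\end{prop}
\begin{proof}
Write $E=\Bend(\fa)$, and assume $\Gamma\neq0$, as otherwise $P$ is faithful. We need a prime containing $E$ in which all $g$ with $g\prec_P0$, and all $\gamma<0$ in $\Gamma$, have negative sign. By compactness it suffices to treat finitely many $g_1,\dots,g_m\prec_P0$ and a single $\gamma<0$. Let $q\in S[M]$ be the sum of the terms $g_l$, so that $q<_P1$.

Suppose there is no such prime. Then $1\leq q+t^\gamma$ modulo every prime containing $E$. By Lemma~\ref{lem:lgroup} there is $f\neq0$ with
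\begin{equation}\label{eq:ineq}
(f+fq+t^\gamma f,\ fq+t^\gamma f)\in E.
\end{equation}
The pairs $(a+b,a+b_{\hat u})$ with $a\in S[M]$ and $b\in\fa$ are stable under adding a polynomial and under multiplying by a term. So they generate $E$ as an equivalence relation, and \eqref{eq:ineq} follows from finitely many of them. Choose a finite set $Y$ containing the supports of $f$, of $fq$, and of all the $a$ and $b$ involved. Let $B$ be a basis of $Y$ that is optimal for $P$. Define an $S$-linear map $\rho:S^Y\to S^B$ by
$$\rho(\chi^u)=\sum_{v\in B}t^{\,p((B\setminus v)\cup u)-p(B)}\chi^v.$$
We establish two properties of $\rho$.

(i) \emph{$\rho(b)=\rho(b_{\hat u})$ for all $b\in\fa_Y$ and all $u$.} Write $b=\sum t^{\beta_y}\chi^y$. The coefficient of $\chi^v$ in $\rho(b)$ is $t$ raised to
$$\max_{y\in Y}\big(\beta_y+p((B\setminus v)\cup y)\big)-p(B).$$
For $b=c_X$, this maximum is $-\infty$ or is attained twice, by (M1). That property passes to linear combinations, so by (M2) it holds for all $b\in\fa_Y$. Deleting one term therefore does not change the maximum.

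(ii) \emph{$\rho(a)\equiv_Pa$ for all $a\in S^Y$.} For $u\in B$ we have $\rho(\chi^u)=\chi^u$. For $u\notin B$ we have $\chi^u+\rho(\chi^u)=t^{-p(B)}c_{B\cup u}\in\fa$. Here $\chi^u$ is a largest term because $B$ is optimal, and it is not strictly largest because $P\supseteq E$. So $\rho(\chi^u)\equiv_P\chi^u$, and (ii) follows by linearity.

By (i), $\rho$ takes the same value on the two sides of \eqref{eq:ineq}. That is,
$$\rho(f)\leq\rho(fq)+t^\gamma\rho(f)$$
coefficient by coefficient in $S^B$. Since $\gamma<0$, this forces $\rho(f)\leq\rho(fq)$. By (ii) we get $f\leq_Pfq$, and so $1\leq_Pq$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:ideals}
Let $\fa\subseteq S[\Z^n]$ be a tropical ideal. There are finite sets $\calG_1,\dots,\calG_s\subseteq G$ such that a prime contains $\Bend(\fa)$ if and only if, for some $a$, it satisfies $g\preceq0$ for all $g\in\calG_a$. The polyhedra $\calQ_a=\{x\in N_A:g(x)\leq0\text{ for }g\in\calG_a\}$ are nonempty, and their union is $V(\fa)$.

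In particular, $\Bend(\fa)$ has a finite tropical basis, so Theorem~\ref{thm:modE} applies to it. Moreover, $V(\fa)$ is empty if and only if $\fa$ contains a monomial.
\end{thm}
\begin{proof}
Take $\calG=-\calG$ as in Proposition~\ref{prop:finite}. For each faithful prime $P\supseteq\Bend(\fa)$, form the set $\calG_P=\{g\in\calG:g\preceq_P0\}$. Let $\calG_1,\dots,\calG_s$ be the sets that occur. By Proposition~\ref{prop:down}, every prime containing $\Bend(\fa)$ contains such a $P$, and so is nonpositive on $\calG_P$.

Conversely, let $P'$ be any prime that is nonpositive on $\calG_P$. Let $P''\subseteq P'$ be obtained by breaking the ties of $P'$ with $P$. It is faithful because $P$ is. If $g\in\calG$ is negative for $P$, then it is nonpositive for $P'$, and hence negative for $P''$. If $g\in\calG$ has sign zero for $P$, then $\pm g\in\calG_P$, so $g$ has sign zero for $P'$ and for $P''$. Thus $P''$ and $P$ have the same signs on $\calG$, and $\Bend(\fa)\subseteq P''\subseteq P'$.

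This proves the first assertion. Applying it to the primes defined by points gives $V(\fa)=\bigcup_a\calQ_a$, and each $\calQ_a$ is nonempty by Lemma~\ref{lem:realize}. The set of primes containing $\Bend(\fa)$ is open, so compactness gives a finite tropical basis as in Theorem~\ref{thm:modE}. If $\fa$ contains a monomial, no prime contains $\Bend(\fa)$. Otherwise the trivial preorder does, and so $s\geq1$.
\end{proof}

The \emph{dimension} of a nonempty polyhedron in $N_A$ is $n$ minus the rank of the linear parts of those defining functions that vanish identically on it. The dimension of a finite union of polyhedra is the largest of their dimensions.

\begin{coro}\label{coro:dim}
If $\Gamma\neq0$ and $\fa$ contains no monomial, then
$$\dim S[\Z^n]/\Bend(\fa)=\rk\Gamma+\dim V(\fa).$$
\end{coro}
\begin{proof}
Let $P\supseteq\Bend(\fa)$ be faithful, with $\calG_P=\calG_a$. By Lemma~\ref{lem:realize}, some $x\in\Hom(M,\Gamma_\Q)$ realizes $P$ on $\calG$. So the elements of $\calG_a$ that vanish identically on $\calQ_a$ are those of sign zero. Let $L\subseteq N_\R$ be the annihilator of their linear parts. It is a rational subspace of dimension $d=\dim\calQ_a$.

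The new rows of the reduced matrix of $P$ are linearly independent vectors in $L$. So $P$ has at most $\rk\Gamma+d$ archimedean classes, and this bounds the length of a chain of primes above $P$. With Proposition~\ref{prop:down}, this gives the upper bound.

For the lower bound, choose an integral basis $v_1,\dots,v_d$ of $L$. The map
$$g=(\gamma,u)\longmapsto\big(g(x),\ang{v_1,u},\dots,\ang{v_d,u}\big)$$
sends $G_\Q$ onto the lexicographic product $\Gamma_\Q\times\Q^d$. It defines a faithful prime with the same signs as $P$ on $\calG$. This prime contains $\Bend(\fa)$ and has $\rk\Gamma+d$ archimedean classes.
\end{proof}

Finally, let $\calM$ be a toric monoid. For a tropical ideal $\fa\subseteq S[\calM]$, let $V(\fa)$ be the set of monoid homomorphisms $\calM\to A\cup\{-\infty\}$ at which the two members of each pair in $\Bend(\fa)$ agree.

\begin{coro}\label{coro:null}
A pair $(f,f')$ lies in $\sqrt{\Bend(\fa)}$ if and only if $f$ and $f'$ agree on $V(\fa)$. If $A=\R$ and $V(\fa)$ is the closure of its intersection with the tropical torus, then $S[\calM]/\sqrt{\Bend(\fa)}$ is cancellative.
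\end{coro}
\begin{proof}
Each point of $V(\fa)$ defines a prime containing $\Bend(\fa)$, which gives one implication. For the other, let $P\supseteq\Bend(\fa)$ be a prime with $(f,f')\notin P$. As in Lemma~\ref{lem:base}, there is a face $F$ such that $P$ is the pullback of a prime $P_1$ along the map $\res:S[\calM]\to S[F^{\gp}]$ that kills the monomials outside $F$. Put
$$\fa_F=\{\chi^u\res(b):u\in F^{\gp},\ b\in\fa\}.$$
Any two elements of $\fa_F$ can be written with the same $u$. So $\fa_F$ is an ideal, and it inherits the elimination axiom from $\fa$. A prime on $S[F^{\gp}]$ contains $\Bend(\fa_F)$ exactly when its pullback contains $\Bend(\fa)$.

By Proposition~\ref{prop:down}, there is a faithful prime $P_2$ with $\Bend(\fa_F)\subseteq P_2\subseteq P_1$. It does not contain $(\res f,\res f')$. Use Lemma~\ref{lem:realize} to realize $P_2$ on the set given by Proposition~\ref{prop:finite} for $\fa_F$, together with the differences of the terms of $\res f$ and $\res f'$. The resulting point lies in $V(\fa_F)$. Extended by $-\infty$ outside $F$, it is a point of $V(\fa)$ at which $f$ and $f'$ differ.

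For the last assertion, tropical polynomials are continuous, so $\sqrt{\Bend(\fa)}$ consists of the pairs that agree on the torus part of $V(\fa)$. Nonzero polynomials take finite values there, so they can be cancelled.
\end{proof}

\end{document}
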